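\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title{Robust Multiple Stopping --- A Short Proof of Pathwise Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pathwise dual representation for
robust optimal multiple stopping due to Laeven, Schoenmakers, Schweizer and
Stadje. One telescoping sum and one elementary lemma yield the Bellman
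principle, an optimal exercise strategy and the dual representation together.
The proof shows that the almost sure representation needs neither the
sensitivity nor the subadditivity originally assumed. Subadditivity enters in
a single inequality, for weak duality, and we show that on bounded random
variables it is necessary there.
\end{abstract}

\noindent\textbf{Keywords:} Multiple stopping; Model uncertainty; Dynamic
monetary utility; Pathwise duality.\\[2mm]
\noindent\textbf{AMS Subject Classification:} 60G40; 49L20; 62L15.

\section{Introduction}

This paper concerns the optimal multiple stopping problem
\begin{equation}\label{eq:problem}
Y_t^{*,L}:=\esssup_{t\le\tau_1<\cdots<\tau_L}
\rho_t\Big(\sum_{k=1}^L H_{\tau_k}\Big),\qquad t=0,\ldots,T,
\end{equation}
in which $L$ rights to collect an adapted reward $H$ are exercised at distinct
stopping times, and the total is evaluated by a recursive, possibly nonlinear
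functional $\rho$. The leading example is a worst-case conditional expectation
over a family of priors.

Laeven, Schoenmakers, Schweizer and Stadje \cite[Theorem~3.1]{LSSS} proved
that, for subadditive $\rho$, the value \eqref{eq:problem} equals an infimum
over $L$-tuples of $\rho$-martingales of the evaluation of a pathwise maximum.
The $\rho$-Doob martingales attain the infimum, and if $\rho$ is also
sensitive, their pathwise maximum equals $Y_t^{*,L}$ almost surely. The proof
in \cite{LSSS} establishes optional sampling for $\rho$, extends recursiveness
and translation invariance to stopping times, and derives from these a
single-stopping inequality. An induction over $L$ then gives weak duality. A
telescoping estimate, which takes the Bellman principle as an input, gives the
opposite bound, and sensitivity turns it into an almost sure equality.
(Statement numbers and comparisons refer to the arXiv version of \cite{LSSS}.)

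Our aim is to prove the whole theorem, Bellman principle included, directly
from the axioms. We solve the Bellman recursion and telescope it along an
arbitrary exercise schedule. This gives the pathwise inequality
\begin{equation}\label{eq:idea}
\text{total reward}\ \le\ \text{solution of the recursion}
\ +\ \text{martingale term},
\end{equation}
with equality for the greedy strategy. For every strategy, $\rho_t$ assigns
the value zero to the martingale term. Taking the maximum over schedules
therefore gives the almost sure representation, and applying $\rho_t$
identifies the solution of the recursion with \eqref{eq:problem}. Weak duality
takes one more line. We need no calculus of $\rho$ at stopping times, no
induction over $L$, no prior dynamic programming result and no sensitivity.

The ingredients come from the theory for linear expectations. Additive duals
for a single right are due to Rogers \cite{R02} and Haugh and Kogan
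\cite{HK04}, with a precursor in Davis and Karatzas \cite{DK94}. The dual for
several rights, with its almost sure property, is due to Schoenmakers
\cite{S12}. Penalizing a control date by date with value-function increments
is the method of Rogers \cite{R07} and Brown, Smith and Sun \cite{BSS10}.
Closest to our argument is Gyurk\'o, Hambly and Witte
\cite[Theorem~3.1]{GHW}, who index martingales by the remaining exercise
volume and telescope the Bellman inequality; we borrow both devices. Ye and
Wong \cite{YW26} use similar bookkeeping for optimal switching. That Doob
martingales remove all randomness along an optimal control is also familiar
from the pathwise recursions of Bender, Schweizer and Zhuo \cite{BSZ17} and
Bender, G\"artner and Schweizer \cite{BGS18}, which treat nonlinear dynamic
programs built from ordinary conditional expectations.

For functionals of the present kind, Kr\"atschmer and Schoenmakers \cite{KS10}
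obtained the Bellman principle and a non-pathwise dual for a single right.
Primal theories of nonlinear multiple stopping are developed by Li \cite{L19}
and by Grigorova, Quenez and Yuan \cite{GQY25}. Our contribution is the
observation that the elementary linear argument survives in the abstract
setting of \cite{LSSS}, where it also proves the Bellman principle and removes
hypotheses. The one precaution is to keep the martingale term on the right of
\eqref{eq:idea}, because the negative of a $\rho$-martingale need not be a
$\rho$-martingale.

Section~\ref{sec:setting} sets up the problem and states the lemma.
Section~\ref{sec:duality} states the duality theorem and examines the role of
subadditivity. The proofs are in the Appendix and use none of the results
cited above.

\section{The Robust Multiple Stopping Problem}\label{sec:setting}

\subsection{Basic Notions}

We adopt the setting of \cite{LSSS}. Let
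$(\Omega,(\F_t)_{t=0,\ldots,T},\mathbb{P})$ be a filtered probability space,
and let $\X\subset L^0(\F_T)$ be a vector lattice containing all indicators.
The maps $\rho_t:\X\to\X\cap L^0(\F_t)$ satisfy, for $X,Z\in\X$,
\begin{itemize}
\item[(C1)] $\rho_t(X)\le\rho_t(Z)$ if $X\le Z$ (\emph{monotonicity});
\item[(C2)] $\rho_t(1_AX)=1_A\rho_t(X)$ if $A\in\F_t$ (\emph{regularity});
\item[(C3)] $\rho_t=\rho_t\circ\rho_{t+1}$ if $t<T$ (\emph{recursiveness});
\item[(C4)] $\rho_t(X+Z)=\rho_t(X)+Z$ if $Z$ is $\F_t$-measurable
(\emph{translation invariance}).
\end{itemize}
Condition (C2) presupposes that $\X$ is stable under multiplication by
indicators. By (C2), $\rho_t(0)=0$. Hence $\rho_t$ fixes $\F_t$-measurable
variables by (C4), and $\rho_t=\rho_t\circ\rho_r$ for $r\ge t$ by (C3). Two
further properties are not assumed unless stated:
\begin{itemize}
\item[(P1)] $\rho_t(X+Z)\le\rho_t(X)+\rho_t(Z)$ (\emph{subadditivity});
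\item[(P2)] $X\le0$ and $\rho_t(X)\ge0$ imply $X=0$ (\emph{sensitivity}).
\end{itemize}

Write $\mathcal{H}$ for the adapted processes with values in $\X$, and put
$\Delta M_r:=M_{r+1}-M_r$. A process $M\in\mathcal{H}$ is a
\emph{$\rho$-martingale} if $\rho_r(M_{r+1})=M_r$ for all $r<T$. By (C4) this
is equivalent to $\rho_r(\Delta M_r)=0$. The $\rho$-martingales with $M_0=0$
form the set $\mathcal{M}_0^\rho$.

\subsection{Schedules and Martingale Penalties}

Fix $H\in\mathcal{H}$, $L\ge1$ and $t\in\{0,\ldots,T\}$. For $r>T$, set
$H_r:=0$, $\F_r:=\F_T$ and, for $\rho$-martingales, $M_r:=M_T$. A
\emph{schedule} is an integer vector $j=(j_1,\ldots,j_L)$ with
$t\le j_1<\cdots<j_L$; we put $j_0:=t$. A \emph{strategy} is a random schedule
$\tau$ whose components are stopping times. The supremum in \eqref{eq:problem}
runs over all strategies, and $Y^{*,0}:=0$, $Y^{*,q}_{T+1}:=0$. Thus unused
rights lapse; Remark~\ref{rem:terminal} covers compulsory exercise at $T$.

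For $M=(M^1,\ldots,M^L)\in(\mathcal{M}_0^\rho)^L$, define the reward, the
penalty and the pathwise maximum by
\[
R(j):=\sum_{k=1}^L H_{j_k},\qquad
N(j;M):=\sum_{k=1}^L\big(M^{L-k+1}_{j_k}-M^{L-k+1}_{j_{k-1}}\big),
\]
\[
\Theta_t(M):=\max_j\big(R(j)-N(j;M)\big)
=\max_{t\le j_1<\cdots<j_L}\sum_{k=1}^L
\big(H_{j_k}+M^{L-k+1}_{j_{k-1}}-M^{L-k+1}_{j_k}\big).
\]
Our $M^{L-k+1}$ is the $M^{(k)}$ of \cite{LSSS}. The maximum involves only
finitely many distinct random variables, so $\Theta_t(M)\in\X$. We fix versions
of the variables involved, so that an inequality valid for all schedules can
be evaluated at $j=\tau(\omega)$.

Let $q_r=q_r(j):=\#\{k\ge1:j_k\ge r\}$ be the number of rights held on
entering date $r$, and set $M^0:=0$. Then $q_t=L$. Moreover, $q_{r+1}=L-k+1$
for $j_{k-1}\le r<j_k$, and $q_{r+1}=0$ for $r\ge j_L$. Consequently,
\begin{equation}\label{eq:dates}
R(j)=\sum_{r=t}^T(q_r-q_{r+1})H_r,\qquad
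N(j;M)=\sum_{r=t}^T\Delta M_r^{q_{r+1}},
\end{equation}
where the term $r=T$ of the second sum is zero. Along a strategy, the penalty
switches between $\rho$-martingales without looking ahead, and this costs
nothing:

\begin{lemma}\label{lem:switch}
Assume (C2)--(C4). Then $\rho_t\big(N(\tau;M)\big)=0$ for every strategy
$\tau$ and every $M\in(\mathcal{M}_0^\rho)^L$.
\end{lemma}

\section{Pathwise Duality}\label{sec:duality}

\subsection{The Dual Representation}

The $\rho$-Doob martingales $M^*=(M^{*,1},\ldots,M^{*,L})$ are defined by
\begin{equation}\label{eq:doob}
M_0^{*,q}=0,\qquad
\Delta M_r^{*,q}=Y_{r+1}^{*,q}-\rho_r\big(Y_{r+1}^{*,q}\big).
\end{equation}
The following statement contains \cite[Theorem~3.1]{LSSS}, where (P1) is
assumed throughout and (P2) is assumed in addition for part (iii).

\begin{theorem}\label{th:main}
Assume (C1)--(C4), and let $H\in\mathcal{H}$, $L\ge1$ and $0\le t\le T$. The
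supremum in \eqref{eq:problem} is attained, $M^*\in(\mathcal{M}_0^\rho)^L$,
and the Bellman principle
\begin{equation}\label{eq:bellman}
Y_r^{*,q}=\max\big[H_r+\rho_r\big(Y_{r+1}^{*,q-1}\big),\,
\rho_r\big(Y_{r+1}^{*,q}\big)\big],\qquad 0\le r\le T,\quad q\ge1,
\end{equation}
holds. Furthermore:
\begin{itemize}
\item[(i)] if $\rho$ satisfies (P1), then
$\displaystyle Y_t^{*,L}=\essinf_{M\in(\mathcal{M}_0^\rho)^L}
\rho_t\big(\Theta_t(M)\big)$;
\item[(ii)] $Y_t^{*,L}=\rho_t\big(\Theta_t(M^*)\big)$;
\item[(iii)] $Y_t^{*,L}=\Theta_t(M^*)$ almost surely.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:terminal}
For rewards of either sign, it matters whether exercise at $T$ is optional.
Fix a set $E$ of positive integers, and require a holder who enters date $T$
with $q\in E$ rights to exercise one. For example, $E=\{L\}$ is the constraint
$\tau_1\le T$. Impose this rule, with the same $E$, on the schedules in
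$\Theta_t$ and on the strategies defining every $Y^{*,q}$. Then
Theorem~\ref{th:main} holds with the second entry of \eqref{eq:bellman}
deleted when $r=T$ and $q\in E$. If $H_T\ge0$, the values do not depend on $E$.
\end{remark}

The case $L=1$, $E=\{1\}$ gives \cite[Corollary~3.2]{LSSS}, again under weaker
hypotheses.

\begin{corollary}\label{cor:single}
Assume (C1)--(C4). Let $Y_t^*:=\esssup_{t\le\tau\le T}\rho_t(H_\tau)$, with
$\rho$-Doob martingale $M^*$. Then
$Y_t^*=\max_{t\le j\le T}(H_j+M_t^*-M_j^*)$ almost surely. Under (P1), also
\[
Y_t^*=\essinf_{M\in\mathcal{M}_0^\rho}
\rho_t\Big(\max_{t\le j\le T}(H_j+M_t-M_j)\Big),
\]
and $M^*$ attains the infimum.
\end{corollary}

\subsection{The Role of Subadditivity}

It is suggested in \cite[Remark~3.3]{LSSS} that a dual representation of this
type is not available without (P1). Parts (ii) and (iii) do hold without it.
For part (i), the next result confirms the suggestion; it is not needed for
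Theorem~\ref{th:main}.

\begin{proposition}\label{prop:necessary}
Assume (C1)--(C4), and fix $t$ and $L$. If the identity in
Theorem~\ref{th:main}(i) holds for every nonnegative $H\in\mathcal{H}$, then
$\rho_t(X+Z)\le\rho_t(X)+\rho_t(Z)$ for all $X,Z\in\X$ that are bounded below.
In particular, when $\X=L^\infty$, that identity holds for all $H$ and $t$ if
and only if $\rho$ satisfies (P1).
\end{proposition}

\appendix

\section{Proof for Section~\ref{sec:setting}}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
Let $t\le r<T$ and $D_r:=\Delta M_r^{q_{r+1}(\tau)}$. Since
$q_{r+1}(\tau)=\#\{k:\tau_k>r\}$, the events $A_p:=\{q_{r+1}(\tau)=p\}$,
$0\le p\le L$, lie in $\F_r$ and partition $\Omega$. So $D_r\in\X$ is
$\F_{r+1}$-measurable, and (C2) gives
\[
1_{A_p}\rho_r(D_r)=\rho_r\big(1_{A_p}\Delta M_r^p\big)
=1_{A_p}\rho_r\big(\Delta M_r^p\big)=0 .
\]
Thus $\rho_r(D_r)=0$. By (C3) and (C4),
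\[
\rho_t(D_t+\cdots+D_r)
=\rho_t\big(D_t+\cdots+D_{r-1}+\rho_r(D_r)\big)
=\rho_t(D_t+\cdots+D_{r-1}).
\]
Removing the terms of $N(\tau;M)=D_t+\cdots+D_{T-1}$ one at a time leaves
$\rho_t(0)=0$.
\end{proof}

\section{Proofs for Section~\ref{sec:duality}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Starting from $V^0:=0$ and $V^q_{T+1}:=0$, define backwards in time
\begin{equation}\label{eq:V}
C_r^q:=\rho_r(V_{r+1}^q)\quad(q\ge0),\qquad
V_r^q:=\max\big[H_r+C_r^{q-1},\,C_r^q\big]\quad(q\ge1).
\end{equation}
Put $\hat M_0^q:=0$ and $\Delta\hat M_r^q:=V_{r+1}^q-C_r^q$. Then
$\hat M^0=0$, $\Delta\hat M^q_T=0$, and $\hat M^q\in\mathcal{M}_0^\rho$ by
(C4).

For any schedule $j$ and $t\le r\le T$,
\begin{equation}\label{eq:step}
(q_r-q_{r+1})H_r+C_r^{q_{r+1}}\le V_r^{q_r}.
\end{equation}
Indeed, if $q_r\ge1$ the left side is one of the two entries in \eqref{eq:V},
and if $q_r=0$ both sides vanish. Subtract $V_{r+1}^{q_{r+1}}$ from both sides
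and sum over $r$. The right side telescopes, and \eqref{eq:dates} gives
\begin{equation}\label{eq:key}
R(j)-N(j;\hat M)\le V_t^L .
\end{equation}

Let $\tau^*$ be the greedy rule: when holding $q\ge1$ rights at a date
$r\in\{t,\ldots,T\}$, exercise one if and only if $V_r^q=H_r+C_r^{q-1}$, and
assign any rights left over to $T+1,T+2,\ldots$. The decision at $r$ is
$\F_r$-measurable, so $\tau^*$ is a strategy. It makes \eqref{eq:step} an
equality at every date. Hence \emph{\eqref{eq:key} is an equality at
$j=\tau^*$}, and $\Theta_t(\hat M)=V_t^L$.

By \eqref{eq:key}, (C1), (C4) and Lemma~\ref{lem:switch}, every strategy
$\tau$ satisfies
\[
\rho_t\big(R(\tau)\big)\le\rho_t\big(V_t^L+N(\tau;\hat M)\big)=V_t^L,
\]
with equality for $\tau^*$. So $Y_t^{*,L}=\rho_t(R(\tau^*))=V_t^L$. As $t$ and
$L$ are arbitrary, $Y^*=V$ and $M^*=\hat M$. This proves \eqref{eq:bellman}
and (iii), and applying $\rho_t$ to (iii) gives (ii).

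Finally, assume (P1) and let $M\in(\mathcal{M}_0^\rho)^L$. By the definition
of $\Theta_t$, (C1), (P1) and Lemma~\ref{lem:switch},
\[
Y_t^{*,L}=\rho_t\big(R(\tau^*)\big)
\le\rho_t\big(\Theta_t(M)+N(\tau^*;M)\big)
\le\rho_t\big(\Theta_t(M)\big).
\]
Together with (ii), this is (i).
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:terminal} and
Corollary~\ref{cor:single}]
Delete the second entry of the maximum in \eqref{eq:V} when $r=T$ and
$q\in E$. A schedule obeying the rule uses only retained entries, so
\eqref{eq:step} still holds for it. The greedy rule selects a retained entry,
so it obeys the rule. The preceding proof therefore applies word for word. If
$H_T\ge0$, the deletion does not change $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:necessary}]
By (C4) we may assume $X,Z\ge0$. Take $H_T:=X+Z$ and $H_r:=0$ for $r\ne T$.
For $q=1,\ldots,L$, let $M_r^q:=\rho_r(Z)-\rho_0(Z)$, a $\rho$-martingale by
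(C3) and (C4). Then $N(j;M)=\rho_{j_L\wedge T}(Z)-\rho_t(Z)$.

If some $j_k$ equals $T$, then $R(j)-N(j;M)=X+\rho_t(Z)$. Otherwise $R(j)=0$,
and $R(j)-N(j;M)\le\rho_t(Z)$ because $\rho_{j_L\wedge T}(Z)\ge0$. Hence
$\Theta_t(M)\le X+\rho_t(Z)$. The strategy $(T,T+1,\ldots,T+L-1)$ earns $X+Z$,
so the assumed identity gives
\[
\rho_t(X+Z)\le Y_t^{*,L}\le\rho_t\big(\Theta_t(M)\big)
\le\rho_t(X)+\rho_t(Z).
\]
The last assertion follows from this and Theorem~\ref{th:main}(i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS18} C.~Bender, C.~G\"artner and N.~Schweizer (2018). Pathwise
dynamic programming. \emph{Mathematics of Operations Research} 43, 965--995.

\bibitem{BSZ17} C.~Bender, N.~Schweizer and J.~Zhuo (2017). A primal-dual
algorithm for BSDEs. \emph{Mathematical Finance} 27, 866--901.

\bibitem{BSS10} D.~B. Brown, J.~E. Smith and P.~Sun (2010). Information
relaxations and duality in stochastic dynamic programs. \emph{Operations
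Research} 58, 785--801.

\bibitem{DK94} M.~H.~A. Davis and I.~Karatzas (1994). A deterministic approach
to optimal stopping. In F.~P. Kelly (ed.), \emph{Probability, Statistics and
Optimisation}, Wiley, 455--466.

\bibitem{GQY25} M.~Grigorova, M.-C. Quenez and P.~Yuan (2025). The non-linear
multiple stopping problem: between the discrete and the continuous time.
arXiv:2504.13503.

\bibitem{GHW} L.~G. Gyurk\'o, B.~M. Hambly and J.~H. Witte (2011). Monte Carlo
methods via a dual approach for some discrete time stochastic control
problems. arXiv:1112.4351.

\bibitem{HK04} M.~B. Haugh and L.~Kogan (2004). Pricing American options: a
duality approach. \emph{Operations Research} 52, 258--270.

\bibitem{KS10} V.~Kr\"atschmer and J.~Schoenmakers (2010). Representations for
optimal stopping under dynamic monetary utility functionals. \emph{SIAM
Journal on Financial Mathematics} 1, 811--832.

\bibitem{LSSS} R.~J.~A. Laeven, J.~G.~M. Schoenmakers, N.~Schweizer and
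M.~Stadje (2020). Robust multiple stopping --- a pathwise duality approach.
arXiv:2006.01802. Journal version: Robust multiple stopping --- a duality
approach, \emph{Mathematics of Operations Research} 50 (2025), 1250--1276.

\bibitem{L19} H.~Li (2019). Optimal multiple stopping problems under
$g$-expectation. arXiv:1912.07843.

\bibitem{R02} L.~C.~G. Rogers (2002). Monte Carlo valuation of American
options. \emph{Mathematical Finance} 12, 271--286.

\bibitem{R07} L.~C.~G. Rogers (2007). Pathwise stochastic optimal control.
\emph{SIAM Journal on Control and Optimization} 46, 1116--1132.

\bibitem{S12} J.~Schoenmakers (2012). A pure martingale dual for multiple
stopping. \emph{Finance and Stochastics} 16, 319--334.

\bibitem{YW26} J.~Ye and H.~Y. Wong (2026). Duality and DeepMartingale for
high-dimensional optimal switching: computable upper bounds and
approximation-expressivity guarantees. arXiv:2604.08080.

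\end{thebibliography}

\end{document}
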